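# Exact magnetization profiles of the Ising quantum chain with an arbitrary marginal surface perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the magnetization profile of the Ising quantum chain for a marginal inhomogeneity of arbitrary shape, which may diverge as the inverse distance to each surface with two independent amplitudes. The rescaled lattice profile is proved to converge to an explicit Fredholm determinant. For the Hilhorst–van Leeuwen perturbation the determinant is evaluated in closed form. This establishes the conformal profile, so far known numerically, and gives its exact amplitude for every strength of the perturbation. We also obtain the profile for opposite boundary spins, a family of chains with a conformal tower but a non-conformal profile, and the logarithmic factors in the gap and the energy profile at the onset of surface order.

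## 1. Introduction

In a homogeneous critical strip, the shape of the density profiles follows from conformal invariance [1, 2]. The standard test of such predictions in an inhomogeneous system is the Hilhorst–van Leeuwen (HvL) model [3], whose couplings deviate from criticality by $\alpha/y$ at a distance $y$ from the surface. Its surface exponents vary continuously for $\alpha<\frac12$, and its surface is ordered for $\alpha>\frac12$ [4, 5]. In a strip $0<z<\pi$ the perturbation becomes $\alpha/\sin z$ and the excitations are equidistant [6].

Karevski, Turban and Iglói [7] predicted that the off-diagonal magnetization of the corresponding quantum chain is proportional to $L^{-1/8}(\sin z)^{x^{\rm s}_{\rm m}-1/8}$, with $x^{\rm s}_{\rm m}=\max(\frac12-\alpha,0)$. They supported this with numerical data and left the amplitude undetermined. They also calculated the energy profiles in a continuum approximation.

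Later work went in two directions. The Ising field theory on the pseudosphere, which is the formal continuum version of the HvL model, was solved by Doyon and Fonseca [8, 9]. Their one-point function and form factors rely on the isometries of that space and are not derived from a lattice. On the lattice, convergence of spin correlations was proved at criticality [10], including for the quantum chain [11], and for a constant deviation from criticality [12, 13]. Near-critical continuum correlations are analysed further in [14], and inhomogeneities that preserve local criticality in [15]. To our knowledge, none of these convergence results allows a $1/y$ divergence.

Here we calculate the profile for a marginal perturbation of any shape, for which there is in general no conformal symmetry. We start from the Hankel determinant formula of Chelkak, Hongler and Mahfouf for layered Ising models [16] and add two ingredients. The first is an exact reduction of the off-diagonal matrix element to a determinant of this type. The second is a limit theorem for such determinants.

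Section 2 defines the model and states the results. Section 3 contains the identities for a finite chain, the continuum limit of the modes and a solvable chain. The profiles are derived in section 4 and discussed in section 5.

## 2. Marginal perturbations and the scaling function

Consider the Hamiltonian
$$
{\cal H}=-\tfrac12\Big[\sum_{l=1}^{L-1}\lambda_l\sigma^x_l\sigma^x_{l+1}+\sum_{l=1}^{L}h_l\sigma^z_l\Big]. \tag{2.1}
$$
Throughout, $\epsilon=\pi/L$, and $c,C$ are positive constants independent of $L$. The sign $\simeq$ means that a ratio tends to 1, and $\asymp$ that it stays between $c$ and $C$. We take $h_l=1$ and
$$
\lambda_l=1+\epsilon\mu(\epsilon l)+{\rm O}\big(\min(l,L-l)^{-2}\big)\ge c,\qquad
\mu(z)=\frac{\alpha_-}{z}+\frac{\alpha_+}{\pi-z}+{\rm O}\big((\sin z)^{\delta-1}\big), \tag{2.2}
$$
where $\mu\in C^1(0,\pi)$, $0<\delta\le1$, and $\alpha_\pm$ are any real numbers.

The chain of [7] has $\mu=\alpha/\sin z$. For $\alpha\le-1$ a few of its surface bonds are not positive, and the error term in (2.2) allows them to be replaced by positive ones. For non-integer $\alpha$ this can be done by reversing spins.

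An end is either free or fixed. At a fixed end the transverse field of the last site is removed, and we then require $\alpha_\pm>-\frac12$. We call an end *ordinary* if it is free with $\alpha_\pm<\frac12$, and *ordered* otherwise. The profile is
$$
m(l)=|\langle0|\sigma^x_l|\sigma\rangle|, \tag{2.3}
$$
where $|0\rangle$ and $|\sigma\rangle$ are the lowest even and odd states under $\prod_l\sigma_l^z$. If there are fixed ends, $m(l)$ is the ground-state magnetization with the fixed spins set to $+1$.

To describe the limit, put $W(z)=\exp\int_{\pi/2}^z\mu$ and consider
$$
X'=W^2Y,\qquad Y'=\zeta W^{-2}X. \tag{2.4}
$$
Two solutions are selected by the boundary values
$$
(X_-,Y_-)(0)=\begin{cases}(1,0)&\text{ordinary}\\(0,\zeta)&\text{ordered,}\end{cases}\qquad
(X_+,Y_+)(\pi)=\begin{cases}(0,-1)&\text{ordinary}\\(1,0)&\text{ordered.}\end{cases} \tag{2.5}
$$
Their Wronskian is $\Delta(\zeta)=Y_-X_+-X_-Y_+$. Their Weyl functions at the point $z$ are $M_\mp(\zeta)=\pm X_\mp'/X_\mp$. Let $-\xi^2\le0$ be the largest zero of $\Delta$, with $\xi\ge0$, and define
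$$
\Theta(z)=\frac{Y_-X_+}{\zeta\,\partial_\zeta\Delta}\bigg|_{\zeta\to-\xi^2},\qquad
\hat M_\mp(\zeta)=\frac{\zeta+\xi^2}{M_\mp(\zeta)\pm b},\qquad b=M_+(-\xi^2). \tag{2.6}
$$

With any pair $M=(M_-,M_+)$ we associate a kernel on $\omega,\omega'>0$,
$$
K(\omega,\omega')=\frac2\pi\,\omega\omega'\sqrt{S(\omega)S(\omega')}\,R(\omega,\omega'), \tag{2.7}
$$
$$
S(\omega)=\frac1{M_-(\omega^2)+M_+(\omega^2)},\qquad
R(\omega,\omega')=-\frac1{2\pi}\int_{-\infty}^{\infty}\frac{M_-(-{\rm i}v)\,{\rm d}v}{\sqrt{{\rm i}v}\,(\omega^2+{\rm i}v)(\omega'^2+{\rm i}v)}, \tag{2.8}
$$
with the principal square root. The integral vanishes for constant $M_-$. Hence $K$ is unchanged under $M_\mp\to M_\mp\pm{\rm const}$, and we call such pairs equivalent.

Let $K^0$ belong to the centre of the homogeneous free strip, where $M_-(\omega^2)=\omega\tanh(\pi\omega/2)$ and $M_+(\omega^2)=\omega\coth(\pi\omega/2)$. With $G$ the Barnes function, set
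$$
{\cal D}[M]=\lim_{\Omega\to\infty}\frac{\det(1-K)_{L^2(0,\Omega)}}{\det(1-K^0)_{L^2(0,\Omega)}},\qquad
{\cal A}(s)=2^{1/8}\,\frac{\sqrt{G(s)G(s+1)}}{G(s+\frac12)}. \tag{2.9}
$$

**Theorem.** *For every chain (2.2), with free or fixed ends as above, $\Theta(z)$ and ${\cal D}[\hat M]$ exist and are positive. If $L\to\infty$ and $\epsilon l\to z\in(0,\pi)$, then*
$$
m(l)\simeq{\cal A}(\tfrac12)\,\epsilon^{1/8}\sqrt{\Theta(z)}\;{\cal D}[\hat M]. \tag{2.10}
$$

We shall also prove the following closed forms. In the first three, $\mu=\alpha/\sin z$.

(i) For free ends with $\alpha<\frac12$ and $s=\frac12-\alpha$,
$$
m(l)\simeq{\cal A}(s+1)\left[\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)}\right]^{1/2}\epsilon^{1/8}(\sin z)^{s-1/8}. \tag{2.11}
$$

(ii) For two ordered ends (free with $\alpha\ge\frac12$, or fixed with $\alpha>-\frac12$),
$$
m(l)\simeq{\cal A}(\tfrac12+\alpha)\,(\epsilon/\sin z)^{1/8}. \tag{2.12}
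$$

(iii) For end spins fixed to $+$ and $-$, with $\alpha>-\frac12$, the ground-state magnetization satisfies
$$
\epsilon^{-1/8}m_{+-}(l)\to\frac{{\cal A}(\frac12+\alpha)}{(\sin z)^{1/8}}\;
\frac{\int_z^{\pi/2}(\sin v)^{1+2\alpha}\,{\rm d}v}{\int_0^{\pi/2}(\sin v)^{1+2\alpha}\,{\rm d}v}. \tag{2.13}
$$

(iv) For $s=\frac12-\alpha>0$, let
$$
(\phi,\psi)=\left[\frac{2\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s)}\right]^{1/2}(\sin z)^{s-1/2}\Big(\cos\frac z2,\ \sin\frac z2\Big), \tag{2.14}
$$
and put $\Phi=\int_0^z\phi^2$, $\Psi=\int_0^z\psi^2$. For any $\beta>-1$, the free chain with
$$
\mu=\frac{\alpha}{\sin z}+\frac{{\rm d}}{{\rm d}z}\ln\frac{1+\beta\Phi}{1+\beta\Psi} \tag{2.15}
$$
has the HvL excitation energies $\Lambda_k\simeq\epsilon(k+s)$. Its profile is (2.11) multiplied by
$$
\left[\frac{1+\beta}{(1+\beta\Phi)(1+\beta\Psi)}\right]^{1/2}. \tag{2.16}
$$

## 3. Diagonalization of the inhomogeneous chain

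### 3.1. Identities for a finite chain

Let all $h_l,\lambda_l$ be positive and otherwise arbitrary. Let $D$ be the bidiagonal matrix with $D_{ll}=h_l$ and $D_{l+1,l}=-\lambda_l$. The excitation energies $0<\Lambda_0<\Lambda_1<\cdots$ and the normalized modes obey $D\psi_k=\Lambda_k\phi_k$ and $D^{\rm T}\phi_k=\Lambda_k\psi_k$ [17, 18]. The Jacobi matrix $J=DD^{\rm T}$ has eigenvalues $x_k=\Lambda_k^2$ and off-diagonal entries $-a_l=-h_l\lambda_l$. The vectors $\phi_0,\psi_0$ are positive.

Put $U_{ij}=\sum_k\phi_k(i)\psi_k(j)$, and let a subscript $n$ on a matrix denote its upper left $n\times n$ block. Wick's theorem gives
$$
\langle0|\sigma^z_1\cdots\sigma^z_n|0\rangle=\det U_n,\qquad
m(l)=\big|\det[\phi_0(i),U_{i1},\dots,U_{i,l-1}]_{i\le l}\big|. \tag{3.1}
$$
The second formula is equation (4.8) of [7]. In the state $|\sigma\rangle$, the first holds with $U$ replaced by $U-2\phi_0\psi_0^{\rm T}$.

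For any positive definite Jacobi matrix define, following [16],
$$
\tau_n(J)=\frac{\det(J^{1/2})_n}{\sqrt{\det J_n}}. \tag{3.2}
$$

We also need the Darboux transform that removes the lowest level. Write $\varphi_j=\phi_0(j)$, and let $E$ be the $L\times(L-1)$ bidiagonal matrix with
$$
E_{jj}=(a_j\varphi_{j+1}/\varphi_j)^{1/2},\qquad E_{j+1,j}=-(a_j\varphi_j/\varphi_{j+1})^{1/2}.
$$
Then $J=EE^{\rm T}+x_0$. The Jacobi matrix $\hat J=E^{\rm T}E+x_0$ has eigenvalues $x_1,x_2,\dots$ and entries
$$
\hat J_{jj}=a_j\Big(\frac{\varphi_{j+1}}{\varphi_j}+\frac{\varphi_j}{\varphi_{j+1}}\Big)+x_0,\qquad
\hat J_{j,j+1}=-\frac{\sqrt{a_ja_{j+1}\varphi_j\varphi_{j+2}}}{\varphi_{j+1}}. \tag{3.3}
$$
We claim that
$$
m(l)=\sqrt{\theta_l}\;\tau_{l-1}(\hat J),\qquad \theta_l=\frac{h_l\phi_0(l)\psi_0(l)}{\Lambda_0}, \tag{3.4}
$$
$$
\langle\sigma|\sigma^z_1\cdots\sigma^z_n|\sigma\rangle=\tau_n(J)\Big(1-2\sum_{l\le n}\varpi_l\Big),\qquad
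\varpi_l=\frac{\phi_0(l)\psi_0(l)\,\tau_{l-1}(\hat J)^2}{\tau_{l-1}(J)\,\tau_l(J)}, \tag{3.5}
$$
with $\sum_{l=1}^L\varpi_l=1$.

To prove this, let $\nu=\sum_kw_k\delta_{x_k}$, with $w_k=\phi_k(1)^2$, be the spectral measure of $J$ at the first site. Since $\hat JE^{\rm T}=E^{\rm T}J$ and $E^{\rm T}e_1\propto e_1$, that of $\hat J$ is proportional to $(x-x_0)\nu$. Denote by $H_n(\gamma)$ and $\hat H_n(\gamma)$ the $n\times n$ Hankel determinants of the moments of $x^\gamma\nu$ and $x^\gamma(x-x_0)\nu$.

The modes are $\phi_k(i)=\sqrt{w_k}\,P_{i-1}(x_k)$ and $\psi_k(j)=\sqrt{w_kx_k}\,Q_{j-1}(x_k)$, where $P_i$ and $Q_j$ are orthonormal for $\nu$ and $x\nu$. Reducing the polynomials to monomials in (3.1) and (3.2) gives
$$
\det U_n=\tau_n(J)=\frac{H_n(\frac12)}{\sqrt{H_n(0)H_n(1)}},\qquad
m(n+1)^2=\frac{w_0\,\hat H_n(\frac12)^2}{H_{n+1}(0)H_n(1)}. \tag{3.6}
$$
The first formula is that of [16], and it holds with hats for $\tau_n(\hat J)$. For the second, one also subtracts $x_0$ times each row from the next.

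Heine's formula [19] reads $P_n(x_0)^2=\hat H_n(0)^2/[H_n(0)H_{n+1}(0)]$, and similarly for the other measures. Therefore
$$
\phi_0(n+1)\psi_0(n+1)=\frac{w_0\Lambda_0\,\hat H_n(0)\hat H_n(1)}{\sqrt{H_n(0)H_{n+1}(0)H_n(1)H_{n+1}(1)}}. \tag{3.7}
$$
Together with $H_n(1)/H_n(0)=\det J_n=h_1^2\cdots h_n^2$, this proves (3.4).

Passing to $|\sigma\rangle$ reverses the sign of the atom of $x^{1/2}\nu$ at $x_0$. This rank-one change multiplies $H_n(\frac12)$ by $1-2w_0\Lambda_0\sum_{j<n}\tilde P_j(x_0)^2$, where the $\tilde P_j$ are orthonormal for $x^{1/2}\nu$. The numbers $w_0\Lambda_0\tilde P_{l-1}(x_0)^2$ sum to 1 by completeness. They equal $\varpi_l$ by Heine's formula and (3.7), which proves (3.5).

### 3.2. Continuum limit of the modes

Define $W_l$ by $W_{l+1}/W_l=\lambda_l/h_l$ and $W_{\lfloor L/2\rfloor}=1$. With $u_l=X_l/W_l$ and $(D^{\rm T}u)_l=-\epsilon W_lY_l/h_l$, the equation $(J+\epsilon^2\zeta)u=0$ becomes
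$$
X_{l+1}-X_l=p_lY_l,\qquad Y_l-Y_{l-1}=\zeta r_lX_l,\qquad p_l=\frac{\epsilon W_l^2}{h_l^2},\quad r_l=\frac{\epsilon}{W_l^2}. \tag{3.8}
$$
The boundary conditions are $Y_0=0$ and $X_{L+1}=0$.

**Lemma 1.** *Suppose that $Lp_l$ and $Lr_l$ converge, locally uniformly in $t=l/L\in(0,1)$, to positive continuous functions $p,r$. Suppose also that $Lp_l\asymp t^{\kappa-1}$ and $Lr_l\asymp t^{\kappa'-1}$ for $t\le\frac12$, with $\kappa+\kappa'>0$. Take $X_1=1$ and $Y_0=0$.*

*(a) If $\kappa'>0$, then $(X_l,Y_l)$ converges to the solution of $\dot X=pY$, $\dot Y=\zeta rX$ with initial value $(1,0)$.*

*(b) If $\kappa'\le0$, or if $\kappa>0$ and $r_1$ alone is increased so that $r_1\to\infty$, then $\Sigma_-=\sum_{l\le L/2}r_l$ diverges, and $(X_l,Y_l)/\Sigma_-$ converges to the solution with initial value $(0,\zeta)$.*

*Convergence is locally uniform in $t\in(0,1)$ and $\zeta\in\mathbb C$.*

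*Proof.* In case (a), iterate $X_l=1+\zeta\sum_{j\le i<l}p_ir_jX_j$. The coefficient $I_k(l)$ of $\zeta^k$ increases with $l$, so $I_k\le I_1^k/k!$ by induction. Moreover $I_1={\rm O}(t^{\kappa+\kappa'})$ and $\sum_{j\le l}r_j={\rm O}(t^{\kappa'})$. The neighbourhood of $t=0$ thus contributes uniformly little, and each coefficient converges as a Riemann sum.

In case (b), $y_l=Y_l/(\zeta\Sigma_-)$ obeys
$$
y_l=\Sigma_-^{-1}\sum_{i\le l}r_i+\zeta\sum_{j<i\le l}r_ip_jy_j.
$$
The first term increases with $l$ and tends to 1 for every $t\in(0,1)$. The double sum does not contain $r_1$. Since $\kappa>0$, the same argument applies with $p$ and $r$ exchanged. ∎

The right end is reduced to the left one by $(X_l,Y_l)\to(-Y_{L+1-l},\zeta X_{L+1-l})$, which exchanges $p$ and $r$. Its normalizing sum in case (b) is $\Sigma_+=\sum_{l>L/2}p_l$.

Summing $\ln\lambda_l$ in (2.2) gives $W_l\to W(z)$ and $W_l\asymp(l/L)^{\alpha_-}((L+1-l)/L)^{-\alpha_+}$. The lemma therefore applies at each end with $\kappa=1+2\alpha_\pm$ and $\kappa'=1-2\alpha_\pm$.

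Fixed ends are included as follows. At given $L$, the lowest state of each parity remains non-degenerate when an end field vanishes, so $m(l)$ is continuous there. We replace the vanishing field by a positive one, so small that $m(l)$ changes by ${\rm o}(\epsilon^{1/8})$ and that $r_1$ (or $p_L$) diverges. No other coefficient in (3.8) is affected.

In all cases, the normalized left and right solutions $(X^\pm_l,Y^\pm_l)$ converge to those defined by (2.5). Their Wronskian $\Delta_L=Y^-_lX^+_l-X^-_lY^+_l$ converges to $\Delta$ and has the zeros $-x_k/\epsilon^2$. Taking residues in $(J+\epsilon^2\zeta)^{-1}_{ll}=u^-_lu^+_l/(\epsilon\Delta_L)$ gives
$$
\phi_k(l)^2=\frac{\epsilon\,u^-_lu^+_l}{\partial_\zeta\Delta_L}\bigg|_{\zeta=-x_k/\epsilon^2},\qquad
\theta_l=\frac{Y^-_lX^+_l}{\zeta\,\partial_\zeta\Delta_L}\bigg|_{\zeta=-x_0/\epsilon^2}. \tag{3.9}
$$

All zeros of $\Delta$ are simple. At a zero of $\Delta_L$, (3.9) gives $|\partial_\zeta\Delta_L|=\epsilon\sum_l|u_l^-u_l^+|$, and the central part of this sum has a positive limit when the limiting zero is not at the origin. For two ordinary ends $\Delta(0)=1$. Otherwise $\Delta(0)=0$, and $\partial_\zeta\Delta(0)$ equals $\int_0^\pi W^2$, $\int_0^\pi W^{-2}$ or 1, according as the left end, the right end or both are ordered.

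A smooth trial vector supported in the middle of the chain shows that $\Lambda_0={\rm O}(\epsilon)$. Hurwitz's theorem and (3.9) now yield
$$
\Lambda_0/\epsilon\to\xi,\qquad \Lambda_1\ge c\epsilon,\qquad \theta_l\to\Theta(z). \tag{3.10}
$$
At $\zeta=-\xi^2$, the solution $X_+$ is non-trivial and of constant sign, so it has no zero in $(0,\pi)$. At the same point $Y_-/\zeta$ equals either 1 or $\int_0^zW^{-2}X_->0$. Hence $\Theta>0$.

### 3.3. A solvable chain

For $s>0$, take $N$ sites and
$$
h_l^2=(l-1+s)(N-l+s),\qquad\lambda_l^2=l(N-l). \tag{3.11}
$$
These couplings are known from quantum state transfer [20, 21].

We use the orthogonality and recurrence relations of the dual Hahn polynomials with parameters $s-1+\gamma$, $s-\gamma$, $N-1$ [22, section 9.6]. They state that the weights
$$
\frac{2(k+s)}{k!\,(N-1-k)!\,(k+2s)_N}\,\frac{(s+\gamma)_k}{(s+1-\gamma)_k}\quad\text{at }x_k=(k+s)^2,\qquad 0\le k<N, \tag{3.12}
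$$
have total mass $1/[(N-1)!\,(s+1-\gamma)_{N-1}]$, and that their Jacobi matrix has
$$
a_j^2=j(N-j)(j-1+s+\gamma)(N-j+s-\gamma),
$$
$$
J_{jj}=s^2+(j-1+s+\gamma)(N-j)+(j-1)(N-j+1+s-\gamma).
$$
For $\gamma=0$ this is the matrix $DD^{\rm T}$ of (3.11).

For $\gamma=0,\frac12,1$, the last factor of the weight (3.12) equals $(x_k/s^2)^{\gamma-1/2}$. The three measures in (3.6) are therefore all dual Hahn measures. The squared norm of the monic polynomial of degree $j$ is the total mass times $a_1^2\cdots a_j^2$. Its $\gamma$-dependent part is $s^{1-2\gamma}\Gamma(s+j+\gamma)/\Gamma(s+N-j-\gamma)$. Factors exponential in $\gamma$ cancel in (3.6), so
$$
\tau_n=\frac{F(n)F(N-n)}{F(N)},\qquad F(n)=\prod_{j=0}^{n-1}q(s+j),\qquad q(y)=\frac{\Gamma(y+\frac12)}{\sqrt{\Gamma(y)\Gamma(y+1)}}. \tag{3.13}
$$

The relation $G(y+1)=\Gamma(y)G(y)$ and the Stirling expansion of $G$ give $F(n)\simeq{\cal A}(s)(2n)^{-1/8}$ and ${\cal A}(s+1)={\cal A}(s)/q(s)$. Consequently
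$$
\tau_n\simeq{\cal A}(s)\Big(\frac{\epsilon}{\sin z}\Big)^{1/8}\quad\text{for}\quad N=\frac{2}{\epsilon\sin z}+{\rm O}(1),\quad n=N\sin^2\frac z2+{\rm O}(1). \tag{3.14}
$$

This chain has the HvL continuum limit. The equation $(J+\zeta)u=0$ takes the form (3.8) with $p_l=W_l^2/h_l^2$, $r_l=W_l^{-2}$ and
$$
W_l^2=\frac{\Gamma(l)\,\Gamma(N-l+1+s)}{\Gamma(l-1+s)\,\Gamma(N-l+1)}.
$$
Lemma 1(a) applies at both ends, with $p=t^{-s}(1-t)^{s-1}$ and $r=t^{s-1}(1-t)^{-s}$. The substitution $t=\sin^2(z/2)$ gives (2.4) with $W=\tan^\alpha(z/2)$, $\alpha=\frac12-s$, and two ordinary ends.

## 4. Off-diagonal profiles

### 4.1. Limit of the determinant

Let $J$ be a finite Jacobi matrix depending on $\epsilon$, with $J_{j,j+1}=-a_j<0$, $J_{jj}=a_{j-1}+a_j+V_j$, and a marked site $n$. Let $u^-$ and $u^+$ solve $(J+y)u=0$ with the left and right boundary condition, respectively. Put $g_-(y)=u^-_n/u^-_{n+1}$ and $g_+(y)=u^+_{n+1}/u^+_n$. We assume:

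- **(A)** $J\ge c\epsilon^2$.
- **(B)** The window $|j-n|\le c/\epsilon$ lies inside the chain. There $a_n=1+{\rm O}(\epsilon)$, $a_j-a_{j-1}={\rm O}(\epsilon)$ and $V_j={\rm O}(\epsilon^2)$.
- **(C)** For ${\rm Re}\,\zeta\ge0$, $\zeta\ne0$, the functions $[1-g_\pm(\epsilon^2\zeta)]/\epsilon$ converge to a pair equivalent to $M$.

**Lemma 2.** *Under (A)–(C), ${\cal D}[M]$ exists and is positive, and $\tau_n(J)\simeq{\cal A}(\frac12)\,\epsilon^{1/8}\,{\cal D}[M]$.*

*Proof.* Steps 1 to 4 use only (A) and (B).

*Step 1: a Fredholm determinant.* Put $f_\omega=(J_n+\omega^2)^{-1}e_n$ and
$$
S(\omega)=a_n(J+\omega^2)^{-1}_{n+1,n+1}=\frac{g_+}{1-g_-g_+}\bigg|_{y=\omega^2}. \tag{4.1}
$$
The Schur complement formula gives $((J+\omega^2)^{-1})_n=(J_n+\omega^2)^{-1}+a_nSf_\omega f_\omega^{\rm T}$. Inserting this in $\sqrt x=\frac2\pi\int_0^\infty[1-\omega^2/(x+\omega^2)]\,{\rm d}\omega$, we obtain
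$$
J_n^{-1/4}(J^{1/2})_nJ_n^{-1/4}=1-TT^*, \tag{4.2}
$$
where $T:L^2(0,\infty)\to\mathbb R^n$ has the kernel $(2a_nS/\pi)^{1/2}\,\omega\,J_n^{-1/4}f_\omega$. Thus $\tau_n=\det(1-T^*T)$.

Write $g_-(y)=a_n(J_n+y)^{-1}_{nn}=\int{\rm d}\rho(x)/(x+y)$. The kernel of $T^*T$ is then (2.7), with (4.1) and
$$
R=\int\frac{{\rm d}\rho(x)}{\sqrt x\,(x+\omega^2)(x+\omega'^2)}
=\frac1{2\pi}\int_{-\infty}^\infty\frac{[g_-(-{\rm i}v)-1]\,{\rm d}v}{\sqrt{{\rm i}v}\,(\omega^2+{\rm i}v)(\omega'^2+{\rm i}v)}. \tag{4.3}
$$
The second form is Cauchy's formula in the half-plane ${\rm Re}\,x>0$.

*Step 2: comparison with the homogeneous chain.* At $y=0$ the solutions $u^\pm$ are positive, since they are proportional to columns of $J^{-1}$. After shrinking the window, they satisfy
$$
u_{j+1}/u_j=1+{\rm O}(\epsilon). \tag{4.4}
$$
To see this, take the window so small that $\frac12\le a_i\le2$ and $\sum|V_i|\sum a_i^{-1}$ is small. Let $j$ lie in its inner half. By iteration, the solutions with data $(1,1)$ and $(0,1)$ at $(j,j+1)$ are within a factor 2 of those for $V=0$. At the two edges, the first is of order 1, and the second is of order $1/\epsilon$ with opposite signs. Positivity of $u$ at both edges forces (4.4). From now on the inner half serves as the window.

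For ${\rm Re}\,y\ge0$, let $g_0+1/g_0=2+y$ with $|g_0|\le1$. We claim that
$$
|g_\pm(y)-g_0(y)|\le\frac{C\epsilon}{1+|y|}. \tag{4.5}
$$
By reflection it suffices to treat $g_-$. Normalize $u^-_{n+1}=1$, so that $u^-=a_n(J_n+y)^{-1}e_n$ on the first $n$ sites. The entries of ${\rm e}^{-tJ_n}$ are non-negative, so $|u^-_j(y)|\le u^-_j(0)$. With (4.4) and $\|(J_n+y)^{-1}\|\le1/|y|$, this gives $|u^-_j|\le C/(1+|y|)$ in the window.

Let $d=n+1-j$. Take a smooth cut-off $\chi_j=\chi(\epsilon d)$, equal to 1 near $d=0$ and supported in the window. Put $f_j=\chi_jg_0^{\,d}$ and
$$
\varrho_j=((J+y)f)_j=-a_j(f_{j+1}-2f_j+f_{j-1})-(a_j-a_{j-1})(f_j-f_{j-1})+(V_j+y)f_j.
$$
Green's identity gives $a_n(g_0-g_-)=\sum_{j\le n}u^-_j\varrho_j$.

With $\eta=|1-g_0|$ we have $|yg_0|=\eta^2$, and $1-|g_0|\ge c\eta$ in the half-plane. By (B),
$$
|\varrho_j|\le C(\epsilon d\eta^2+\epsilon\eta+\epsilon^2)|g_0|^{d-1}.
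$$
The sum over $1\le d\le C/\epsilon$ is ${\rm O}(\epsilon)$, which proves (4.5).

*Step 3: bounds on the kernel.* Set $\omega=\epsilon{\rm e}^t$ and $k(t,t')=\sqrt{\omega\omega'}K(\omega,\omega')$. This is a unitary change of variable. Let $S_0,R_0,k_0$ result from replacing $g_\pm$ by $g_0$. Then $\omega S_0=(4+\omega^2)^{-1/2}$, and ${\rm d}\rho_0=\sqrt{x(4-x)}\,{\rm d}x/2\pi$ on $[0,4]$.

For $\epsilon\le\omega\le\omega'$, equations (4.1), (4.3) and (4.5) give
$$
\omega\omega'R_0\le C\sqrt{\frac{\omega}{\omega'}},\qquad
\omega\omega'|R-R_0|\le\frac{C\epsilon}{\omega+\omega'},\qquad
\Big|\frac S{S_0}-1\Big|\le C\epsilon\,\frac{1+\omega}{\omega}.
$$
The last bound is first obtained for large $\omega/\epsilon$. It extends down to $\omega=\epsilon$ because, by (A), $S$ changes only by a bounded factor over a bounded range of $\omega/\epsilon$. Together these bounds give $|k-k_0|\le C\epsilon/\sqrt{\omega\omega'}$ for $t,t'\ge0$. For $t<0$, (A) gives $k(t,t')\le C{\rm e}^{3t/2}k(0,t')$.

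Hence, if $k$ and $\tilde k$ come from two families obeying (A) and (B) with the same $\epsilon$, then for all real $t,t'$
$$
0\le k,\tilde k\le C{\rm e}^{-|t-t'|/2},\qquad |k-\tilde k|\le C{\rm e}^{-(|t|+|t'|)/2}. \tag{4.6}
$$

*Step 4: the norm stays below 1.* For any vector $f$, define $(\Pi f)_j=f_j-\chi_jf_{2n+2-j}$ for $j\le n$. The same expression vanishes at $j=n+1$. The map $\Pi$ is bounded, and $\Pi f=f$ when $f$ is supported on $j\le n$.

With $u=u^-(0)$, the form $\langle f,Jf\rangle$ equals
$$
\sum_ja_j\Big(\sqrt{u_j/u_{j+1}}\,f_{j+1}-\sqrt{u_{j+1}/u_j}\,f_j\Big)^2
$$
plus a non-negative term at the last site. The terms to the left of the window are unchanged by $\Pi$. Inside the window, by (4.4), each bracket equals $f_{j+1}-f_j+{\rm O}(\epsilon)(|f_j|+|f_{j+1}|)$. Using (A), we get
$$
\langle\Pi f,J_n\Pi f\rangle\le C\big(\langle f,Jf\rangle+\epsilon^2\|f\|^2\big)\le C\langle f,Jf\rangle.
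$$
Both $\Pi$ and $J_n^{1/2}\Pi J^{-1/2}$ are thus uniformly bounded. By the three-lines theorem, so is $J_n^{1/4}\Pi J^{-1/4}$. On vectors supported on $j\le n$ this means $J_n^{1/2}\le C(J^{1/2})_n$. By (4.2), $\|k\|\le1-c$.

*Step 5: the limit.* For two families we may now write
$$
\ln\frac{\tau_n}{\tilde\tau_{\tilde n}}=-\sum_{j\ge1}\frac1j\sum_{i=0}^{j-1}{\rm tr}\big[(k-\tilde k)\,\tilde k^{\,j-1-i}k^i\big]. \tag{4.7}
$$
Under (C), $\epsilon S(\epsilon\omega)$ and $\epsilon^2R(\epsilon\omega,\epsilon\omega')$ converge to (2.8). For $R$ this is dominated convergence, since (4.5) gives $|1-g_-(\epsilon^2\zeta)|\le C\epsilon(1+|\zeta|^{1/2})$. Thus $k$ and $\tilde k$ converge pointwise.

The term $j=1$ of (4.7) converges by (4.6). For $j\ge2$, the kernel of $\tilde k^{\,j-1-i}k^i$ converges pointwise by (4.6). It is bounded by $C(1-c)^j$, by step 4 and because the rows of $k,\tilde k$ are bounded in $L^2$. Since $|k-\tilde k|$ has an integrable majorant, (4.7) converges to the same series formed with the limiting kernels.

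The limiting kernels inherit all these bounds, also when restricted to ${\rm e}^t<\Omega$. The same dominated convergence, now as $\Omega\to\infty$, identifies the limiting series with the logarithm of the limit of the ratio of their cut-off determinants.

It remains to choose the second family. For any chain,
$$
V_j=h_j(h_j-\lambda_j)-\lambda_{j-1}(h_{j-1}-\lambda_{j-1}). \tag{4.8}
$$
Take $\epsilon^2DD^{\rm T}$ for the chain (3.11), with $N,n$ as in (3.14). It satisfies (A), since $x_0=s^2$, and (B) by (4.8). By section 3.3 it satisfies (C) with the HvL pair $M^{(\alpha)}$ at $z$, where $\alpha=\frac12-s$. Here the factor $1/W_l$ in $u_l$ only produces an equivalent pair. The denominators $X_\pm$ cannot vanish, because the ratios are bounded by (4.5) and $X,X'$ have no common zero.

The choice $s=\frac12$, $z=\pi/2$ gives the kernel $K^0$ and, by (3.14), $\tilde\tau_{\tilde n}\simeq{\cal A}(\frac12)\epsilon^{1/8}$. ∎

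Applying the lemma to the solvable chain with general $s$ and $z$ evaluates the determinant for two ordinary HvL ends:
$$
{\cal A}(\tfrac12)\,{\cal D}[M^{(\alpha)}]={\cal A}(\tfrac12-\alpha)\,(\sin z)^{-1/8},\qquad\alpha<\tfrac12. \tag{4.9}
$$

### 4.2. Magnetization for an arbitrary perturbation

We prove the theorem by applying lemma 2 to $\hat J$ with $n=l-1$. Condition (A) is the bound $\Lambda_1\ge c\epsilon$ in (3.10).

Near $z$, equations (2.2) and (4.8) give $a_j=1+{\rm O}(\epsilon)$, $a_j-a_{j-1}={\rm O}(\epsilon^2)$ and $V_j={\rm O}(\epsilon^2)$. Section 3.2 gives $\varphi_{j+1}/\varphi_j=1+{\rm O}(\epsilon)$. The eigenvalue equation then gives $\varphi_j\varphi_{j+2}/\varphi_{j+1}^2=1+{\rm O}(\epsilon^2)$. Condition (B) for $\hat J$ follows from (3.3).

For (C), note that $E^{\rm T}$ intertwines $J$ and $\hat J$ and maps the end sites to the end sites. The left and right solutions for $\hat J$ are therefore
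$$
-(E^{\rm T}u^\pm)_j=\frac{Z_j}{\sqrt{a_j\varphi_j\varphi_{j+1}}},\qquad Z_j=a_j(\varphi_ju^\pm_{j+1}-\varphi_{j+1}u^\pm_j).
$$
The equations for $u^\pm$ and $\varphi$ give $Z_{j+1}-Z_j=(\epsilon^2\zeta+x_0)\varphi_{j+1}u^\pm_{j+1}$. By lemma 1,
$$
\frac{Z_{n+1}-Z_n}{\epsilon Z_n}\to\frac{(\zeta+\xi^2)X_\mp}{X_\mp'+bX_\mp}=\pm\hat M_\mp. \tag{4.10}
$$
The square-root factor only changes this to an equivalent pair. The numerator and denominator of the limit cannot vanish together, and (4.5) bounds the left-hand side. The limit is therefore finite.

Thus $\tau_{l-1}(\hat J)\simeq{\cal A}(\frac12)\epsilon^{1/8}{\cal D}[\hat M]$. With (3.4) and (3.10), this proves (2.10). ∎

### 4.3. Magnetization profiles in closed form

*Ordinary ends: (i) and (iv).* For $\mu=\alpha/\sin z$, the functions (2.14) satisfy
$$
\phi'+\mu\phi=-s\psi,\qquad\psi'-\mu\psi=s\phi,\qquad \Phi(\pi)=\Psi(\pi)=1. \tag{4.11}
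$$
It follows that $\phi\psi=s(\Phi-\Psi)$. Using this identity, one checks by differentiation that
$$
\tilde\phi=\frac{\sqrt{1+\beta}\,\phi}{1+\beta\Phi},\qquad\tilde\psi=\frac{\sqrt{1+\beta}\,\psi}{1+\beta\Psi}
$$
are normalized and solve the same equations for the perturbation (2.15). That perturbation obeys (2.2) with $\alpha_\pm=\alpha$.

The pair $(X,Y)=(W\tilde\phi,-s\tilde\psi/W)$ solves (2.4) at $\zeta=-s^2$ and satisfies both ordinary boundary conditions up to normalization. Since $X>0$, it is the lowest mode, so $\xi=s$. Green's identity gives $\partial_\zeta\Delta=\int_0^\pi W^{-2}X_-X_+$ at this zero, and hence
$$
\Theta=\tilde\phi\tilde\psi/s. \tag{4.12}
$$

The functions $u_\pm=X_\pm/W$ solve $-u''+(\mu^2-\mu')u=-\zeta u$. Their Darboux transforms $\hat u=u'-(\tilde\phi'/\tilde\phi)u$ solve the corresponding equation with the potential $s^2+\tilde\phi\,(1/\tilde\phi)''$. The pair $\pm\hat u_\mp'/\hat u_\mp$ is equivalent to $\hat M$.

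Now $1/\tilde\phi$ is a linear combination of $1/\phi$ and $\Phi/\phi$, which solve the same second-order equation by reduction of order. The transformed potential is thus independent of $\beta$. It equals
$$
\frac{(\alpha-1)^2+(\alpha-1)\cos z}{\sin^2z},
$$
which is the HvL potential with amplitude $\alpha-1$.

The product $\tilde\phi\hat u_\pm$ vanishes at the corresponding end and has derivative $(\zeta+s^2)\tilde\phi u_\pm$. For $\zeta\ne-s^2$ it follows that $|\hat u_-|\asymp z^{1-\alpha}$ near 0 and $|\hat u_+|\asymp(\pi-z)^{2-\alpha}$ near $\pi$. These are the recessive solutions, which correspond to ordinary ends for the amplitude $\alpha-1$. Hence $\hat M$ is equivalent to $M^{(\alpha-1)}$. Equations (2.10), (4.9) and (4.12) give (2.11) and (2.16).

For $\zeta\ne-s^2$, the solutions $u_\pm$ are proportional exactly when $\hat u_\pm$ are. The remaining zeros of $\Delta$ are therefore those of the HvL problem with amplitude $\alpha-1$. By induction the zeros are $-(k+s)^2$, $k\ge0$, which completes (iv).

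*Ordered ends: (ii).* Here $\xi=0$, $b=0$ and $\Theta=1$, so $\hat M_\pm=\zeta/M_\pm$. These are the Weyl functions of the pairs $(Y_\pm,\zeta X_\pm)$, which solve (2.4) with $W$ replaced by $1/W$ and with ordinary ends. Thus $\hat M=M^{(-\alpha)}$, and (4.9) gives (2.12).

*Opposite boundary spins: (iii).* With both ends fixed and $\sigma_1^x=1$, introduce $\tilde\sigma^z_j=\sigma^x_j\sigma^x_{j+1}$ and $\tilde\sigma^x_{j-1}\tilde\sigma^x_j=\sigma^z_j$. This dual chain has $L-1$ sites, fields $\lambda_j$, unit bonds and free ends. The $+-$ ground state is its lowest odd state, and $\sigma^x_l=\tilde\sigma^z_1\cdots\tilde\sigma^z_{l-1}$. So $m_{+-}(l)$ is given by (3.5).

Duality replaces $W_l$ by $1/W_l$. Sections 3.2 and 4.2 apply unchanged, with two ordinary ends of amplitude $-\alpha$. Put $s=\frac12+\alpha$. Since $\xi=s>0$, lemma 2 now applies to $J$ as well as to $\hat J$:
$$
\tau_n(J)\simeq{\cal A}(s)(\epsilon/\sin z)^{1/8},\qquad \tau_n(\hat J)\simeq{\cal A}(s+1)(\epsilon/\sin z)^{1/8}.
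$$
Therefore, locally uniformly in $z$,
$$
\frac{\varpi_l}{\epsilon}\to\frac{\phi\psi}{q(s)^2}=\frac{\Gamma(s+1)}{\sqrt\pi\,\Gamma(s+\frac12)}(\sin z)^{2s}. \tag{4.13}
$$
The right-hand side has integral 1, so the probability distribution $\varpi_l$ loses no mass at the ends. Summing in (3.5) gives (2.13).

### 4.4. Energy-density profile at the threshold

Take free HvL ends with $\alpha=\frac12$. Then $W_l^{-2}=\cot(\epsilon l/2)\,[1+{\rm O}(1/l)]$ for $l\le L/2$, and similarly at the right end, so $\Sigma_\pm\simeq2\ln L$. Since $\Delta_L(0)=1/(\Sigma_-\Sigma_+)$ and $\partial_\zeta\Delta(0)=1$, we have $x_0/\epsilon^2\simeq1/(\Sigma_-\Sigma_+)$.

At this zero, $X^+_l\to1$ and $X^-_l=1/\Sigma_-+{\rm O}(x_0/\epsilon^2)$. Equation (3.9) and $\theta_l\to1$ then give
$$
(\phi_0,\psi_0)\simeq\Big(\frac{\epsilon}{2\ln L}\Big)^{1/2}(W^{-1},W).
$$
By the duality used for (ii), the next mode is $(\phi_1,\psi_1)\simeq\sqrt\epsilon\,(-\psi,\phi)$, with $s=1$ in (2.14). The off-diagonal energy density is $e(l)=|\phi_0(l)\psi_1(l)-\phi_1(l)\psi_0(l)|$. We obtain
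$$
\Lambda_0\simeq\frac{\pi}{2L\ln L},\qquad e(l)\simeq\frac{\pi}{L\sqrt{\ln L}}. \tag{4.14}
$$
This confirms the flat shape found in [7], but corrects the pure $1/L$ scaling given there for the first excitation and in its equation (4.3).

## 5. Discussion

The factorization (3.4) explains the form of the conformal profile. The factor $\sqrt\Theta$ comes from the lowest mode alone and carries the surface exponent. The determinant involves the chain with that mode removed and carries the bulk exponent $\frac18$. Removing the lowest mode maps the HvL family into itself. It also eliminates the anomalously small gap of the ordered regime, which is why one proof covers all $\alpha$. The amplitudes (2.11) and (2.12) meet at $\alpha=\frac12$, so the leading magnetization has no logarithm there, unlike the energy.

Several known results are recovered.

- The number $2^{-1/4}{\cal A}(\frac12)^2=G(\frac12)G(\frac32)$ is the amplitude of the critical spin correlation of the homogeneous chain [18].
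- At $\alpha=0$, the ratio of integrals in (2.13) is $\cos z$, as predicted by Burkhardt and Xue [23].
- Euler's product for $q$ gives
$$
\frac{{\cal A}(\frac12+\alpha)^2}{{\cal A}(\frac12)^2}=\prod_{n\ge1}\left[\frac{1-\frac1{4(n+\alpha)^2}}{1-\frac1{4n^2}}\right]^n,
$$
which is the product in equation (1.14) of Doyon and Fonseca [9].

Equations (2.12) and (2.11) are thus lattice theorems for the one-point function and the lowest form factor of the field theory of [9]. Equations (2.10), (2.13) and (2.16) concern situations where its isometries are broken.

The deformation (2.15) is of the isospectral type familiar from inverse scattering [24]. For $\beta\ne0$ the factor (2.16) is strictly monotonic, so the profile is not of the conformal form. A conformal tower and the gap-exponent relations are therefore not sufficient for conformal profiles.

We have not estimated the rate of convergence, nor treated fixed ends with $\alpha_\pm\le-\frac12$. Unequal amplitudes, free–fixed HvL strips with $|\alpha|<\frac12$ and the off-critical perturbation $\mu={\rm const}+\alpha/\sin z$ are all covered by (2.10), but we have not reduced the determinant to a closed form in these cases.

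In summary, every marginal perturbation (2.2) leads to the scaling function (2.10), which depends only on $\mu$ and on the type of the two ends. For the HvL model this proves the magnetization profile conjectured in [7] and determines its amplitude.
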